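\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lone}{\mathcal{L}^1}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Pic}{Pic}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The image of the holomorphic Chern character]
{Chern character in twisted K-theory:\\ the image in the holomorphic case}
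\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{MS} a Chern character was defined for holomorphic bundle gerbe modules with structure group $GL_{\K}$, and it was asserted that for a trivial projective bundle its values are of type $(p,p)$. By \cite{Kim} this is true when $H^1(M,\cO)=0$. This paper removes that hypothesis. We prove a Chern--Weil formula for all such modules on a compact K\"ahler manifold when the projective bundle comes from a flat unitary one of finite rank. The formula has a correction term in degree two, and in no other degree. On a projective manifold we construct modules realising every correction that it allows for trivial projective bundles and for those induced from finite coverings. In the trivial case the image is spanned by the products $H^1\cup H^1$ together with a space lying between the algebraic classes and the Hodge classes. For abelian varieties the image is determined exactly, and it contains all of $H^2$.
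\end{abstract}

\maketitle

\section{Introduction}

The charges of $D$-branes in a background $B$-field lie in twisted $K$-theory \cite{Wit}, \cite{BM}, and the Chern character turns these charges into cohomology classes. In \cite{bcmms} the cycles of twisted $K$-theory were described as bundle gerbe modules. These are Hilbert bundles over a principal projective bundle $Y\to M$, with structure group $GL_{\K}$, the group of invertible operators of the form identity plus compact. To write down Chern--Weil forms one first reduces to the group $GL_{\tr}$, in which the perturbation is of trace class. In the smooth category this is always possible.

Mathai and Stevenson \cite{MS} extended the theory to the equivariant and holomorphic settings. For a holomorphic projective bundle $Y$ they defined a group $\tilde K^0_\varpi(M,Y)$ of holomorphic modules, and a Chern character $ch_Y$ on it. In \cite[\S7.2]{MS} it is stated, without proof, that the passage from $GL_{\K}$ to $GL_{\tr}$ is again harmless. It is also stated that for trivial $Y$ the image of $ch_Y$ consists of classes of type $(p,p)$, and is related to the Hodge conjecture.

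For trivial $Y$ these modules are the holomorphic Hilbert bundles of compact type, whose study goes back to Gohberg. Finiteness theorems for them are due to Leiterer \cite{Lei} and Lempert \cite{Lem}. Lempert also pointed out that they have characteristic classes, and suggested that they be regarded as generalised holomorphic bundles of finite rank. The strongest result on the image that we know of is Kim's theorem \cite{Kim}: if $H^1(M,\cO)=0$, such a bundle is the sum of a trivial bundle and one of finite rank. An example of V\^aj\^aitu \cite[\S4]{Lem} shows that the splitting fails when $H^1(M,\cO)\neq0$, but that example has zero Chern character.

This paper describes the image with no hypothesis on $H^1$. Let $M$ be projective and $Y$ trivial. Write $\Ch(M,\cO)$ for the rational span of the image of $ch_Y$ and the constants. Write $A(M)$ for the algebraic classes and $\Hdg(M)$ for the rational Hodge classes. Our main result is
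\begin{equation}\label{main}
A(M)+N\ \subset\ \Ch(M,\cO)\ \subset\ \Hdg(M)+N,
\end{equation}
where $N\subset H^2(M,\Q)$ is spanned by the products of two classes in $H^1(M,\Q)$. The same statement is proved for the gerbes defined by projective representations of finite quotients of $\pi_1(M)$, with $N$ computed on the corresponding covering.

Thus the image in degree two is known exactly, and in higher degrees it consists of Hodge classes. The left inclusion is an equality when $\dim M\le3$ and when $M$ is an abelian variety. Equality on the right for all $M$ is equivalent to the Hodge conjecture. The assertions of \cite{MS} recalled above therefore need correcting: the image is of type $(p,p)$ if and only if the Albanese image of $M$ is a point or a curve, and in all other cases the $GL_{\K}$ and $GL_{\tr}$ theories differ. We do not decide whether the left inclusion is always an equality. We also do not treat non-torsion gerbes.

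The upper bound comes from a Chern--Weil formula which is valid for holomorphic $GL_{\K}$ modules, whether or not they reduce to $GL_{\tr}$. It is obtained by Kuranishi's gauge fixing, and its correction term is the trace of a sum of commutators of compact operators. The lower bound starts from Anderson's two compact operators whose commutator is a rank one projection \cite{And}. We place them in the complex of Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM}. Its cohomology turns out to be the non-extendable line bundle on $\C^2\setminus0$ with transition function $\exp(1/z_1z_2)$, of the kind discussed by Serre \cite{Ser}. We glue this complex into a surface and apply a transform of Fourier--Mukai type \cite{Muk}. Infinite dimensional ADHM data occur for other purposes in \cite{Li}, \cite{Ward}. Algebraic $K$-theory with coefficients in compact operators, where no projective bundle is held fixed, is studied in \cite{CT}.

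\S2 reviews holomorphic modules and shows that the projective bundle may be degenerated. The Chern--Weil formula is derived in \S3. \S4 contains the construction on a surface, and in \S5 it is used to produce modules on $M$. The inclusions \eqref{main} and their twisted form are proved in \S6. \S7 discusses examples, including abelian varieties.

\section{Review of holomorphic bundle gerbe modules}

Let $M$ be a compact connected complex manifold and $\cH$ a separable Hilbert space with a fixed orthonormal basis. Let $P_m$ be the projection onto the first $m$ basis vectors, and put $Q_m=1-P_m$. We write $\K$ and $\Lone$ for the compact and the trace class operators, and $\equiv$ for equality modulo compact operators. Hilbert bundles are locally trivial in the norm topology.

A holomorphic gerbe with a module of finite rank can be represented by a locally constant cocycle $\alpha_{ijk}$ with values in the $n$-th roots of unity, for some $n$. To see this, scale the transition functions of the module to have determinant one. We fix such a cocycle. A \emph{twisted bundle} is given by transition functions satisfying $g_{ij}g_{jk}=\alpha_{ijk}g_{ik}$, cf.\ \cite{Kar}.

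We give the gerbe its flat connection and the zero curving, so that twisted cohomology is ordinary cohomology. A twisted bundle $W$ of finite rank then has the Chern character $ch(W)=[\tr\exp(\frac{i}{2\pi}F_W)]$. This class is rational, because $ch(W)^n=ch(W^{\otimes n})$ and $W^{\otimes n}$ is untwisted. For the same reason it is algebraic if $M$ is projective and $W$ is holomorphic.

Let $V$ be a twisted holomorphic bundle of finite rank $r>0$, with transition functions $v_{ij}$. The cocycle $v_{ij}\otimes1$ defines a holomorphic principal $PGL(\C^r\otimes\cH)$ bundle $Y_V$, which is trivial when $V=\cO$. Pulling back along local sections of $Y_V$ identifies the holomorphic modules of \cite[\S7.2]{MS} with the twisted holomorphic Hilbert bundles whose transition functions have the form
$$
g_{ij}=v_{ij}\otimes1+k_{ij},\qquad k_{ij}\equiv0 .
$$

It is convenient to allow slightly more. Following \cite{Lem}, a \emph{compact perturbation} of $V\otimes\cH$ is a twisted holomorphic Hilbert bundle $E$ together with local holomorphic Fredholm maps $\phi_i\colon E\to V\otimes\cH$ such that $\phi_i\equiv\phi_j$. A partition of unity gives a smooth Fredholm map $\phi\equiv\phi_i$, and $\db\phi\equiv0$. For large $m$ the map $Q_m\phi\colon E\to V\otimes Q_m\cH$ is onto. If $W$ is its kernel, a choice of complement gives a smooth splitting
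\begin{equation}\label{split}
E=W\oplus(V\otimes Q_m\cH).
\end{equation}
The index of $\phi$ is $[E]=[W]-m[V]$, and we put $ch(E)=ch(W)-m\,ch(V)$. For a module, \eqref{split} is a smooth reduction to $GL_{\tr}$, so $ch(E)$ is the Chern character of \cite{MS}. Let
$$
\Ch(M,V)\subset H^{\mathrm{ev}}(M,\Q)
$$
be the rational span of the classes $ch(E)$ of all compact perturbations of $V\otimes\cH$.

\begin{proposition}\label{basic}
The spaces $\Ch(M,V)$ have the following properties.
\begin{enumerate}
\item $\Ch(M,V)$ is the direct sum of $\Q\,ch(V)$ and the span of the image of $ch_{Y_V}$.
\item $\Ch(M,V)\subset\Ch(M,V\oplus V')$, and $\Ch(M,V^{\oplus s})=\Ch(M,V)$.
\item If $M$ is projective, then $A(M)\subset\Ch(M,V)$.
\item If $V'\subset V$ is a holomorphic subbundle, then
$$\Ch(M,V)\subset\Ch(M,V'\oplus V/V').$$
\end{enumerate}
\end{proposition}

\begin{proof}
For (2), add $V'\otimes\cH$ to $E$, and use $\cH^{\oplus s}\cong\cH$.

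For (1), replace $E$ by $E^{\oplus r}$, so that the numerical index is divisible by $r$. Composing the $\phi_i$ with a Fredholm operator on $\cH$ changes $[E]$ by an arbitrary multiple of $[V]$. Hence we may take the numerical index to be zero. After refining the cover and adding operators of finite rank, the $\phi_i$ are invertible. Used as trivialisations, they exhibit $E$ as a module.

For (3), let $G$ be a holomorphic vector bundle. Then $(V\otimes G)\oplus(V\otimes\cH)$ has class $[V\otimes G]$. The classes $ch(G)$ span the ring $A(M)$, in which $ch(V)$ is invertible.

For (4) it suffices, by (1), to consider a module $E$. Use frames of $V$ adapted to $V'$, and shrink a finite cover so that the values of the $k_{ij}$ lie in a compact set of compact operators. Choose $0=m_0<m_1<\cdots$ with $\|k_{ij}Q_{m_\nu}\|\le4^{-\nu}$ for $\nu\ge1$, and define the compact operator
$$
\Delta=\sum_{\nu\ge0}2^{-\nu}(Q_{m_\nu}-Q_{m_{\nu+1}}).
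$$
For $0<t\le1$, let $T_t$ act as $1\otimes(\Delta+t)$ on the summand of $\C^r\otimes\cH$ corresponding to $V'$, and as the identity on the other summand. The series
$$
k_{ij}(\Delta+t)^{-1}=\sum_\nu(2^{-\nu}+t)^{-1}k_{ij}(Q_{m_\nu}-Q_{m_{\nu+1}})
$$
converges uniformly for $0\le t\le1$. Since $v_{ij}$ is block triangular, the holomorphic twisted cocycle $T_tg_{ij}T_t^{-1}$ therefore extends continuously to $t=0$. Modulo compact operators it equals $v^t_{ij}\otimes1$, where $v_{ij}^t$ is $v_{ij}$ with its off-diagonal block multiplied by $t$. At $t=1$ we have a module isomorphic to $E$, since $T_1\equiv1$. At $t=0$ we have a module for $V'\oplus V/V'$. The two have the same Chern character, by homotopy invariance of the index.
\end{proof}

\section{The Holomorphic Chern Character: Flat Case}

In this section $M$ is K\"ahler and the $v_{ij}$ are locally constant and unitary. Thus $V$ has a flat connection $\nabla_V$, and $ch(V)=r$. Let $\mathbf H^q$ be the space of harmonic $(0,q)$-forms with values in $\End V$. By the K\"ahler identities, these are exactly the $\partial$-closed $(0,q)$-forms. Hence the elements of $\mathbf H^q$ are closed, and
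\begin{equation}\label{harm}
\mathbf H^1\wedge\mathbf H^1\subset\mathbf H^2 .
\end{equation}

\subsection{A normal form}
Let $E$ be a compact perturbation of $V\otimes\cH$. In the splitting \eqref{split},
$$
\db_E=\begin{pmatrix}D&u\\ v&\db_V+a\end{pmatrix}.
$$
The form $a$ has compact values because $\db\phi\equiv0$. The forms $u$ and $v$ have values of finite rank. From $\db_E^2=0$ we obtain
$$
\db a+a^2=-vu,
$$
and the right side is a smooth form with trace class values. Moving finitely many more copies of $V$ into $W$ replaces $a$ by $Q_{m'}aQ_{m'}$. This tends to zero with all derivatives as $m'\to\infty$, so we may assume that $a$ is as small as we wish.

For $\mathsf B=\K$ or $\Lone$, let $\Omega^q_k(\mathsf B)$ be the closure of $\Omega^{0,q}(M,\End V)\otimes\mathsf B$ in the H\"older norm $C^{k,1/2}$. It contains all smooth $\mathsf B$-valued forms, cf.\ \cite[\S4]{Kim}. This norm is computed by applying the functionals in the unit ball of $\mathsf B^*$. The scalar Schauder estimates therefore show that the harmonic projection $\Pi$ and Green's operator $G\colon\Omega^q_k(\mathsf B)\to\Omega^q_{k+2}(\mathsf B)$ are bounded. They satisfy the usual identities.

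For $g=1+\xi$ with $\xi\in\Omega^0_4(\K)$, put $a'=g^{-1}ag+g^{-1}\db g$. The derivative of $\db^*a'$ with respect to $\xi$ at $a=\xi=0$ is the Laplacian. This is an isomorphism between the kernels of $\Pi$ in $\Omega_4^0(\K)$ and $\Omega^0_2(\K)$. By the implicit function theorem, we can choose $g$ so that $a'$ is small in $\Omega^1_3(\K)$ and $\db^*a'=0$. Then
$$
\epsilon=\db a'+a'^2=-g^{-1}vug
$$
lies in $\Omega_3^2(\Lone)$. Write $a'=\theta+b$, where $\theta=\Pi a'\in\mathbf H^1\otimes\K$. By \eqref{harm} we have $G\theta^2=0$, and so
$$
b=\db^*G\,\db a'=\db^*G\epsilon-Tb,\qquad\text{where}\quad Tb=\db^*G(\theta b+ba').
$$
The operator $T$ has norm less than one on both $\Omega^1_3(\K)$ and $\Omega^1_3(\Lone)$. It follows that $b=(1+T)^{-1}\db^*G\epsilon$ has trace class values. So does
\begin{equation}\label{theta2}
\theta^2=\epsilon-\db b-\theta b-ba'.
\end{equation}

\subsection{The Chern--Weil formula}
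Choose a connection $\nabla_W$ with $(0,1)$-part $D$. In the gauge $1\oplus g$, define connections on $E$ by
$$
\nabla_0=\nabla_W\oplus(\nabla_V+\theta),\qquad
\nabla=\nabla_0+\Theta,\qquad
\Theta=\begin{pmatrix}0&ug\\ g^{-1}v&b\end{pmatrix}.
$$
The $(0,1)$-part of $\nabla$ is $\db_E$. Since $\nabla_V\theta=0$, the curvature of $\nabla_0$ is $F_0=F_W\oplus\theta^2$, which has trace class values by \eqref{theta2}. So does $\Theta$, and hence so does the curvature $F_t$ of $\nabla_0+t\Theta$. Write $F=F_1$. The trace of the commutator of a trace class operator with a bounded operator is zero, so the usual transgression formula holds:
$$
\tr F^k-\tr F_W^k-\tr\theta^{2k}=k\,d\int_0^1\tr(\Theta F_t^{k-1})\,dt .
$$
If $k\ge2$, the odd form $\theta^{2k-1}$ has trace class values. Therefore
$$
\tr\theta^{2k}=\tr(\theta\,\theta^{2k-1})=-\tr(\theta^{2k-1}\theta)=-\tr\theta^{2k},
$$
and this form vanishes.

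For $k=1$ the argument does not apply, because $\theta$ is only compact. Expand $\theta^2=\sum\zeta_\lambda\otimes\epsilon_\lambda$ in a basis $\zeta_\lambda$ of the span of $\mathbf H^1\wedge\mathbf H^1$. The $\epsilon_\lambda$ are of trace class by \eqref{theta2}. Thus $\tr\theta^2$ is a linear combination of the $(0,2)$-forms $\tr\zeta_\lambda$.

Finally $F^{0,2}=0$, so $\tr F^k$ has components only of types $(p,2k-p)$ with $p\ge k$. A real class with such a representative is of type $(k,k)$. We have proved the following proposition.

\begin{proposition}\label{CW}
Let $M$ be compact K\"ahler, let $V$ be flat and unitary, and let $E$ be a compact perturbation of $V\otimes\cH$. Then $E$ has a connection of class $C^3$ with $(0,1)$-part $\db_E$ and trace class curvature $F$, and there is a form $\theta\in\mathbf H^1\otimes\K$ with trace class square, such that
$$
ch_1(E)=\frac{i}{2\pi}\,[\tr F-\tr\theta^2],\qquad
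ch_k(E)=\frac1{k!}\Bigl(\frac{i}{2\pi}\Bigr)^k[\tr F^k]\quad(k\ge2).
$$
In particular, $ch_k(E)$ is a Hodge class for $k\ge2$. The $(0,2)$-part of $ch_1(E)$ lies in the span of the classes $\tr(\eta\cup\eta')$ with $\eta,\eta'\in H^1(M,\End V)$.
\end{proposition}

\section{Anderson's Commutator and Line Bundles on a Surface}

A smooth line bundle $L$ on a surface has an obstruction in $H^{0,2}$ to being holomorphic. In this section we cancel that obstruction using compact operators concentrated near one point.

\subsection{Anderson's operators}
We use the following presentation of the operators of \cite{And}. Let $\cH$ be the completion of $\C[w_1,w_2]$ in which the monomials $w_1^aw_2^b/\sqrt{a!\,b!}$ are orthonormal. Let $\Lambda$ be multiplication by $1/(k+1)$ on polynomials of degree $k$, and put
$$
B_1=\Lambda(w_1+\partial_2),\qquad B_2=\Lambda(w_2-\partial_1).
$$
On degree $k$ these operators have norm $O(k^{-1/2})$, and they change the degree by $\pm1$. So they are compact. They shift the grading $a-b$ by $1$ and $-1$ respectively, so their spectra are invariant under rotation. Hence both are quasinilpotent.

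We have $[\Lambda w_1,\Lambda w_2]=[\Lambda\partial_1,\Lambda\partial_2]=0$, and therefore
$$
[B_1,B_2]=\sum_{j=1}^2(\Lambda\partial_j\Lambda w_j-\Lambda w_j\Lambda\partial_j).
$$
On degree $k\ge1$ this is $\frac{k+2}{(k+1)(k+2)}-\frac{k}{(k+1)k}=0$, and on degree zero it is $1$. Let $I\in\cH$ be the constant polynomial $1$, and let $J\colon\cH\to\C$ take the constant term. Since $B_2^jI=w_2^j/(j+1)!$ and $\Lambda\partial_2w_2^j=w_2^{j-1}$, we obtain
\begin{equation}\label{anderson}
[B_1,B_2]=IJ,\qquad JB_1^iB_2^jI=\frac{\delta_{ij}}{(j+1)!}.
\end{equation}

\subsection{The local complex}
Let $S$ be a smooth connected projective surface. Let $U$ be a coordinate bidisc centred at $s_0\in S$, with coordinates $z_1,z_2$. Fix an integer $\ell\ge1$ and a polynomial $f(z_1,z_2)$, both to be chosen later. For $t\in\C$ put
$$
X_1=z_1^\ell-tfB_1,\qquad X_2=z_2^\ell-tB_2,\qquad \psi=f/(z_1z_2)^\ell .
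$$
In degrees $-1,0,1$, consider the ADHM complex
\begin{equation}\label{adhm}
\cH\xrightarrow{\ \sigma\ }\cH\oplus\cH\oplus\C\xrightarrow{\ \tau\ }\cH,
\end{equation}
$$
\sigma\xi=(X_2\xi,-X_1\xi,tJ\xi),\qquad
\tau(\xi_1,\xi_2,\lambda)=X_1\xi_1+X_2\xi_2-tf\lambda I .
$$
By \eqref{anderson}, $\tau\sigma=0$. On $U_j=\{z_j\ne0\}\subset U$ the operator $X_j$ is invertible. There the cohomology is a line in degree zero, generated by $e_j$, where
$$
e_1=(tfX_1^{-1}I,0,1),\qquad e_2=(0,tfX_2^{-1}I,1).
$$
On $U_1\cap U_2$ the cocycle $e_2+\sigma(tfX_1^{-1}X_2^{-1}I)$ has second component zero, so it is a multiple of $e_1$. Expanding the inverses and using \eqref{anderson}, we find that in cohomology
\begin{equation}\label{exp}
e_2=(1+t^2fJX_1^{-1}X_2^{-1}I)\,e_1=\exp(t^2\psi)\,e_1 .
\end{equation}

Let $Z\subset S$ be the subscheme supported at $s_0$ and defined by $z_1^\ell=z_2^\ell=0$. Choose a resolution
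$$
0\to R^{-1}\to R^0\to R^1=\cO_S\to\cO_Z\to0
$$
by holomorphic vector bundles on $S$, with differential $d_R$. After shrinking $U$, the complex $R|_U$ is the sum of the Koszul complex of $(z_1^\ell,z_2^\ell)$ and a split exact complex $R'$. Adding $R'\otimes\cH$ to \eqref{adhm} gives a differential $d_t$ on $(R\otimes\cH)\oplus\cO$ over $U$. It satisfies
$$
d_t\equiv d_0=(d_R\otimes1)\oplus0 .
$$

On $U_j$ there is an isomorphism of complexes $\Phi_j\equiv1$ from $d_0$ to $d_t$, holomorphic in $(z,t)$ and taking $(0,0,1)$ to $e_j$. Indeed, on $U_1$ the map
$$
\Psi_t(\xi,\eta,\lambda)=\sigma\xi+(X_1^{-1}\eta,0,0)+\lambda e_1
$$
is invertible, and $\Psi_t\equiv\Psi_0$. Take $\Phi_1=\Psi_t\Psi_0^{-1}$ on the middle term of \eqref{adhm}, and the identity on all other terms. The definition on $U_2$ is symmetric.

Let a dot denote $\partial/\partial t$. The compact operators $\Xi_j=\dot\Phi_j\Phi_j^{-1}$ satisfy $\dot d_t=[\Xi_j,d_t]$, so $\Xi_2-\Xi_1$ is a chain map. By \eqref{exp}, $\Phi_1^{-1}\Phi_2$ acts on cohomology by $\exp(t^2\psi)$. Differentiating, we see that the chain map
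$$
C=\Xi_2-\Xi_1-2t\psi
$$
is zero on cohomology.

Let $h_R$ be a holomorphic contraction of $R$ on $U_1$, and put $h_1=\Phi_1(h_R\otimes1)\Phi_1^{-1}$. Then $d_th_1+h_1d_t=1-\mathsf p$, where $\mathsf p$ is a chain projection onto the line spanned by $e_1$. Since $\mathsf pC\mathsf p=0$, the operator $h=h_1C+\mathsf pCh_1$ satisfies
\begin{equation}\label{homotopy}
d_th+hd_t=\Xi_2-\Xi_1-2t\psi .
\end{equation}
It is holomorphic on $(U_1\cap U_2)\times\C$, and $h\equiv-2t\psi\,h_R\otimes1$.

\subsection{Gluing}
We use $\db$-superconnections, as in \cite{Blo}, with the usual sign rule. Let $\rho_1,\rho_2$ be a partition of unity on $U\setminus s_0$ subordinate to $U_1,U_2$, and put
$$
\Xi=\rho_1\Xi_1+\rho_2\Xi_2+\db\rho_2\,h .
$$
For fixed $t$, equation \eqref{homotopy} gives
$$
[\db+d_t,\Xi]=2t\psi\,\db\rho_2-\dot d_t .
$$
Let $\chi$ be a smooth function with compact support in $U$, equal to $1$ near $s_0$. Substitute $t=\chi$ and define
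$$
\D'=\db+d_\chi-\db\chi\;\Xi_\chi .
$$
This extends to all of $S$, being equal to $\db+d_0$ outside the support of $\chi$. As $\db\chi\wedge\db\chi=0$, we get
$$
\D'^{\,2}=\db\chi\,\dot d_\chi+\db\chi\,(2\chi\psi\,\db\rho_2-\dot d_\chi)=\beta,
\qquad\text{where}\quad \beta=\psi\,\db(\chi^2)\wedge\db\rho_2 .
$$
Thus the square of $\D'$ is a scalar $(0,2)$-form which vanishes near $s_0$.

If $\omega$ is a holomorphic $2$-form on $S$, two applications of Stokes' theorem give the residue formula
$$
\int_S\beta\wedge\omega=\pm\int_{|z_1|=|z_2|=\varepsilon}\frac{f\,\omega}{(z_1z_2)^\ell}.
$$
Choose $\ell$ so large that every nonzero $\omega$ has a nonzero Taylor coefficient of degree less than $\ell$ in each variable. Then no nonzero $\omega$ annihilates $\beta$ for all $f$. By Serre duality, the linear map $f\mapsto[\beta]$ is onto $H^{0,2}(S)$.

Given a smooth line bundle $L$, we can therefore choose $f$ and a $(0,1)$-connection $\db_L$ such that $\db_L^2=-\beta$. Coupling $\D'$ to $\db_L$ gives an operator $\D$ of square zero. Its reduction modulo compact operators has the form $\D_R\otimes1$, and $\D_R$ has square zero as well. The outcome of this section is as follows.

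\begin{proposition}\label{surface}
Let $L$ be a smooth line bundle on $S$, and let $s_0\in S$. There are a finite subscheme $Z$ supported at $s_0$, a resolution $R$ of $\cO_Z$ in degrees $-1,0,1$, a $(0,1)$-connection $\db_L$ which is integrable near $s_0$, and $\db$-superconnections
$$
\D_R\ \text{ on }\ R\otimes L,\qquad \D\ \text{ on }\ (R\otimes L\otimes\cH)\oplus L,
$$
both of total degree one and square zero, with the following properties.
\begin{enumerate}
\item $\D_R-\db_{R\otimes L}-d_R$ is a $(0,2)$-form which vanishes near $s_0$.
\item $\D-\bigl((\D_R\otimes1)\oplus\db_L\bigr)$ is a smooth form with compact values.
\end{enumerate}
\end{proposition}

\section{Bundle Gerbe Modules from Families}

Now let $M$ be projective, and let $p\colon M\times S\to M$ be the projection. Let $\cV$ be a holomorphic bundle of finite rank on $M\times S$, twisted by $p^*\alpha$. Put $V=\cV|_{M\times\{s_0\}}$, which need not be flat. We push the complex of Proposition \ref{surface} forward to $M$ with kernel $\cV$.

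We shall need the index of a continuous family of finite sequences of Hilbert spaces whose differential $\delta$ satisfies $\delta^2\equiv0$ and is contractible modulo compact operators. This is the index of the Fredholm family $\delta+\delta^*$ from the even part to the odd part, cf.\ \cite{Seg}. It is additive, homotopy invariant and unchanged by compact perturbations. It vanishes on exact complexes.

\subsection{A complex of Hilbert bundles}
For $x\in M$ write $\cV_x=\cV|_{\{x\}\times S}$, and fix a large integer $\kappa$. Let $\cC^m_x$ be the space of $(0,*)$-forms on $S$, of total degree $m$ and Sobolev class $\kappa-m$, with values in
$$
\bigl((R\otimes L\otimes\cH)\oplus L\bigr)\otimes\cV_x .
$$
Let $\delta$ be $\D$ coupled to $\db_{\cV_x}$.

Near a point $x_0$ there are isomorphisms $\cV_{x_0}\to\cV_x$ which are smooth on $S$ and holomorphic in $x$. To obtain them, take local holomorphic isomorphisms equal to the identity at $x_0$, and patch them by a partition of unity on $S$. Hence $(\cC,\delta)$ is a complex of twisted holomorphic Hilbert bundles on $M$.

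Define $\cC_R$ and $\cC_L$ in the same way from $\D_R$ and $\db_L$. A smooth bundle map with compact values induces a compact operator from one Sobolev space to the next lower one, by Rellich's lemma and approximation by maps of finite rank. So Proposition \ref{surface}(2) gives
\begin{equation}\label{decomp}
\cC\equiv(\cC_R\otimes\cH)\oplus\cC_L .
\end{equation}
The sequence $\cC_L$ is elliptic. A parametrix at $x_0$ contracts it modulo compact operators for all $x$ near $x_0$.

The complex $\cC_{R,x}$ is also elliptic, so its cohomology can be computed with smooth forms. The corresponding complex of fine sheaves is exact away from $s_0$, as one sees by filtering by form degree, since $d_R$ is exact there. Near $s_0$ it is the Dolbeault complex of a resolution of $\cO_Z\otimes L\otimes\cV_x$. Trivialise $L$ holomorphically near $s_0$. Then the cohomology of $\cC_{R,x}$ lies in degree one, and it is the fibre of the bundle
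$$
\cU=p_*(\cV|_{M\times Z}).
$$

There is a holomorphic chain map $\mathrm{ev}\colon\cC_R\to\cU[-1]$ inducing this isomorphism. It sends a form of total degree one to the holomorphic Taylor series at $s_0$, modulo $(z_1^\ell,z_2^\ell)$, of its component in $R^1$. The cone of $\mathrm{ev}$ is an exact complex of Hilbert bundles, so it is locally holomorphically contractible. By \eqref{decomp}, the map
$$
e=(\mathrm{ev}\otimes1,\,0)\colon\cC\to(\cU\otimes\cH)[-1]
$$
is therefore locally a holomorphic homotopy equivalence modulo compact operators.

In particular, in every degree $m\neq1$ the identity of $\cC_x^m$ is null homotopic modulo compact operators. It follows that the cohomology in these degrees is finite dimensional, and that all the differentials have closed range.

\subsection{Reduction to a single bundle}
We use the following form of Kodaira's theorem. If $\mathcal Z$ is a holomorphic Hilbert bundle on $M$, then any vector in a fibre is the value of a holomorphic section of $\mathcal Z(k)$ for large $k$. The usual proof, with a logarithmic weight at the point, applies without change. Indeed a smooth metric on $\mathcal Z$ has bounded curvature, and H\"ormander's estimate holds for Hilbert bundles \cite[Theorem 5.1]{Lem2}. Tensoring with $V^*$, we see that every vector in a twisted holomorphic Hilbert bundle is in the image of a holomorphic map from some $V(-k)$.

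Suppose that $m\ge2$ and that $\cC$ is exact in degrees greater than $m$. By descending induction, $\ker\delta^m$ is a holomorphic subbundle of $\cC^m$. The map $\cC^{m-1}\to\ker\delta^m$ has finite dimensional cokernels. Surjectivity is an open condition and $M$ is compact. So there is a finite sum $F$ of bundles $V(-k)$, with a map to $\ker\delta^m$, such that $\cC^{m-1}\oplus F\to\ker\delta^m$ is onto. Adding $F$ in degree $m-1$ makes the complex exact in degree $m$.

In this way we achieve exactness in all degrees $m\ge2$. Applying the same procedure to the dual complex gives exactness in degrees $m\le0$, without affecting the degrees $m\geq2$. The result is a holomorphic complex $\cC'=\cC\oplus F^\bullet$, with $F^\bullet$ of finite rank and $\cC'\equiv\cC$, which is exact except in degree one. Its differentials have closed range. Hence
$$
E=\ker\delta^1/\operatorname{im}\delta^0
$$
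is a twisted holomorphic Hilbert bundle, and locally $\cC'$ is the holomorphic direct sum of $E[-1]$ and an exact complex.

Let $\phi_i\colon E\to\cU\otimes\cH$ be the composite of $e$ with a local holomorphic splitting $E\to\ker\delta^1$. Since $e\delta^0\equiv0$, we have $\phi_i\equiv\phi_j$. Since $e$ is a homotopy equivalence modulo compact operators, $\phi_i$ is Fredholm. Thus $E$ is a compact perturbation of $\cU\otimes\cH$.

\subsection{The Chern character of $E$}
We compute the index of the cone of $e\colon\cC'\to(\cU\otimes\cH)[-1]$ in two ways, placing $\cU\otimes\cH$ in degree two. By \eqref{decomp} and the exactness of the cone of $\mathrm{ev}$, the index is
$$
\ind\cC_L+\sum_m(-1)^m[F^m].
$$
On the other hand, split $\cC'$ continuously as the sum of $E[-1]$ and an exact complex, and scale $e$ to zero on the exact summand. This homotopy shows that the index is $-[E]$.

Put $c=c_1(L)$. The families index theorem \cite{AS}, applied after tensoring with $V^*$ to remove the twist, gives
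$$
ch(\ind\cC_L)=p_*\bigl(ch(\cV)\,e^{c}\,\mathrm{Td}(S)\bigr).
$$
The classes $e^c\,\mathrm{Td}(S)-c$, $ch(\cV)$ and $ch(F^m)$ are algebraic. Therefore
$$
ch(E)+p_*(ch(\cV)\,c)\in A(M).
$$

Finally, $\cO_Z$ has a filtration by ideals with one dimensional quotients. So $\cU$ has a filtration by subbundles with all quotients equal to $V$. Proposition \ref{basic}(4) and (2) give $\Ch(M,\cU)\subset\Ch(M,V)$. Together with Proposition \ref{basic}(3), this proves the following.

\begin{proposition}\label{family}
Let $M$ be projective and let $S$ be a smooth connected projective surface. Let $\cV$ be a holomorphic bundle of finite rank on $M\times S$, twisted by $p^*\alpha$, whose restriction to some $M\times\{s_0\}$ is $V$. Then
$$
p_*\bigl(ch(\cV)\,c\bigr)\in\Ch(M,V)\qquad\text{for every } c\in H^2(S,\Q).
$$
\end{proposition}

\section{The Image of the Chern Character: Projective Case}

Let $\pi\colon\tilde M\to M$ be a finite connected unramified Galois covering with group $\Gamma$. Choose a $2$-cocycle on $\Gamma$ with values in the roots of unity. It defines a gerbe on $M$, and the twisted regular representation of $\Gamma$ defines a flat unitary twisted bundle $V$. This bundle has the form $V=\pi_*\cT$, where $\cT$ is a flat twisted line bundle on $\tilde M$. The flat bundles $\pi^*\End V$ and $\pi^*V\otimes\cT^{-1}$ are trivial. Put
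$$
N=\pi_*\bigl(H^1(\tilde M,\Q)\cup H^1(\tilde M,\Q)\bigr)\subset H^2(M,\Q),
$$
where the linear span of the products is understood. When $\Gamma$ is trivial, $V=\cO$ and $N$ is the space in \eqref{main}.

\begin{proposition}\label{image}
Let $M$ be a projective manifold, and let $V$ and $N$ be as above.
\begin{enumerate}
\item We have $A(M)+N\subset\Ch(M,V)\subset\Hdg(M)+N$.
\item $\Ch(M,V)=A(M)+N$ if the Hodge conjecture holds for $M$, in particular if $\dim M\le3$. The same is true if $H^1(\tilde M,\Q)=0$.
\item The Hodge conjecture holds for all projective manifolds if and only if the right inclusion in \eqref{main} is an equality for all projective manifolds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $E$ be a compact perturbation of $V\otimes\cH$. By Proposition \ref{CW}, $ch_k(E)$ is a Hodge class for $k\ne1$. Since $\pi^*\End V$ is trivial, the same proposition shows that $\pi^*ch_1(E)^{0,2}$ is a sum of products of classes in $H^{0,1}(\tilde M)$. Applying $\pi_*$, we get $ch_1(E)^{0,2}\in N^{0,2}$. A polarisation gives a splitting $H^2(M,\Q)=N\oplus N'$ of Hodge structures. The component of $ch_1(E)$ in $N'$ has zero $(0,2)$-part, so it is a Hodge class. This proves the right inclusion.

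For the left inclusion it remains to show that $N\subset\Ch(M,V)$. If $\Pic^0(\tilde M)$ has dimension at most one, then $N$ is of type $(1,1)$ and hence algebraic. Otherwise, let $S\subset\Pic^0(\tilde M)$ be a smooth complete intersection surface, translated so as to contain $s_0=0$. In dimension two we take the whole Picard variety. Let $\cP$ be the normalised Poincar\'e bundle, restricted to $\tilde M\times S$, and put
$$
\cV=(\pi\times1)_*(\cT\otimes\cP).
$$
Its restriction to $M\times\{0\}$ is $V$. We have $c_1(\cP)=\sum\gamma_i\otimes\gamma_i^*$, where $\gamma_i$ is a basis of $H^1(\tilde M,\Q)$ and $\gamma_i^*$ is the dual basis of $H^1(\Pic^0(\tilde M),\Q)$. Consequently
$$
p_*(ch(\cV)\,c)=-\sum_{i<j}\pi_*(\gamma_i\gamma_j)\int_S\gamma_i^*\gamma_j^*\,c .
$$
By the Lefschetz hyperplane theorem, the classes $\gamma_i^*\gamma_j^*$ with $i<j$ remain linearly independent on $S$. By Poincar\'e duality the integrals take arbitrary rational values as $c$ varies. Proposition \ref{family} now gives $N\subset\Ch(M,V)$.

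(2) The first assertion follows from (1). Suppose that $H^1(\tilde M,\Q)=0$. The bundle $E'=\pi^*E\otimes\cT^{-1}$ is a compact perturbation of a trivial bundle, and $ch(E')=\pi^*ch(E)$. By \cite[Theorem 1.1]{Kim}, $E'$ is the sum of a holomorphic bundle $G$ of finite rank and a trivial Hilbert bundle. On the trivial summand the $\phi_i$ define a holomorphic function from $\tilde M$ to a Banach space of operators modulo compact operators. This function is constant. Hence $[E']-[G]$ is an integer, and $ch(E)=|\Gamma|^{-1}\pi_*ch(E')$ is algebraic.

(3) One implication follows from (1). Conversely, assume that the right inclusion is always an equality. By (2), the Hodge conjecture then holds for every projective manifold with $H^1=0$. Embed a given $M$ in a projective space with codimension $k\ge2$, and blow it up. The blow-up has $H^1=0$. Let $j$ be the inclusion of the exceptional divisor, $q$ its projection to $M$, and $\zeta$ its relative hyperplane class. If $\gamma\in\Hdg(M)$, then $j_*q^*\gamma$ is a Hodge class on the blow-up, so it is algebraic. Therefore
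$$
\gamma=-q_*(\zeta^{k-2}\,j^*j_*q^*\gamma)
$$
is algebraic.
\end{proof}

\section{Examples}

We first settle when the expectation of \cite{MS} for trivial $Y$ is correct. The $(0,2)$-part of $N$ vanishes precisely when the wedge product of any two holomorphic $1$-forms is zero, that is, when the Albanese map has rank at most one. On the other hand, a holomorphic $GL_{\tr}$ bundle has a holomorphic determinant line bundle, so its first Chern class is of type $(1,1)$. Proposition \ref{image} therefore gives the following.

\begin{proposition}
Let $M$ be projective and $Y$ trivial. The image of $ch_Y$ consists of Hodge classes if and only if the Albanese image of $M$ has dimension at most one. If this dimension is at least two, there is a holomorphic $GL_{\K}$ bundle on $M$ whose topological $K$-class is not that of any difference of holomorphic $GL_{\tr}$ bundles, or of holomorphic bundles of finite rank.
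\end{proposition}

For abelian varieties the image can be found without the Hodge conjecture. We use a theorem of Siu \cite{Siu}: a coherent sheaf on the complement of a point in a complex space extends coherently across the point, provided that it equals its first absolute gap sheaf. This condition means that its local sections extend uniquely across analytic sets of dimension at most one.

\begin{proposition}
Let $M$ be an abelian variety, and let $V$ be as in \S6. Then
$$
\Ch(M,V)=A(M)+H^2(M,\Q).
$$
\end{proposition}

\begin{proof}
Here $N=H^2(M,\Q)$, so we have only to show that $ch_k(E)$ is algebraic for $k\ge2$. Passing to $\pi^*E\otimes\cT^{-1}$, we may assume that $V=\cO$. Put $n=\dim M$, $\hat M=\Pic^0(M)$ and $X=\hat M\setminus0$.

As in \S5, the Sobolev--Dolbeault complexes of the bundles $E\otimes\cP_y$, for $y\in\hat M$, form a holomorphic complex of Hilbert bundles on $\hat M$. By \eqref{split}, modulo compact operators it is the sum of the Dolbeault sequence of $W\otimes\cP_y$ and the Dolbeault complex of $\cP_y$ tensored with $Q_m\cH$. The second summand is exact for $y\ne0$. So over $X$ we have a holomorphic Fredholm complex. Locally it is the sum of an exact complex and a complex of finite rank, and its cohomology sheaves $\cF^q$ are coherent. Its index is the alternating sum of the topological classes of the $\cF^q$, defined on compact subsets as in \cite{AH}. By the families index theorem,
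\begin{equation}\label{FM}
\widehat{ch(W)}\big|_X=\sum_q(-1)^q\,ch(\cF^q),
\end{equation}
where the hat denotes the cohomological Fourier transform.

We claim that for every coherent sheaf $\cF$ on $X$ and every $j\le n-2$, the class $ch_j(\cF)$ is the restriction of an algebraic class on $\hat M$. We use induction on the dimension $d$ of the support. If $d\ge1$, the theorems of Remmert--Stein and Chow show that the $d$-dimensional components of the support are finite in number and have algebraic closures. If $d\le2$, then $ch_j(\cF)=0$ for $j<n-2$, while $ch_{n-2}(\cF)$ is the cycle class of the two dimensional part of the support. This proves the claim for $d\le2$.

Let $d\ge3$. Filter $\cF$ by products of the ideal sheaves of its $d$-dimensional components. By the inductive hypothesis, we may assume that $\cF$ is a module over one reduced irreducible subvariety of dimension $d$. Let $\nu$ be the normalisation of this subvariety. The natural map $\cF\to\nu_*(\nu^*\cF)^{**}$ has kernel and cokernel with supports of smaller dimension. Sections of its target extend uniquely across analytic sets of dimension at most $d-2$, and $d-2\ge1$. By Siu's theorem the target extends to a coherent sheaf on $\hat M$. This sheaf is algebraic, and the claim follows.

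The Fourier transform is an isomorphism $H^{2k}(M,\Q)\to H^{2n-2k}(\hat M,\Q)$ which identifies the algebraic classes on the two sides \cite{Bea}. Restriction from $\hat M$ to $X$ is injective in degrees less than $2n$. Hence \eqref{FM} and the claim show that $ch_k(E)=ch_k(W)$ is algebraic for $k\ge2$.
\end{proof}

In particular, the holomorphic Chern character of an abelian surface is rationally onto the reduced even cohomology, even for trivial $Y$. Our last example shows that the image depends on the projective bundle, and not only on its gerbe.

\begin{proposition}
Let $M$ be a projective surface and $V_0$ a nonzero twisted holomorphic bundle of finite rank. There is such a bundle $V$, with the same twist, for which $\Ch(M,V)=H^{\mathrm{ev}}(M,\Q)$.
\end{proposition}

\begin{proof}
Take $S=M$, and let $G_\bullet$ be a finite locally free resolution of the structure sheaf of the diagonal in $M\times S$. Put $\cV_i=p^*V_0\otimes G_i$ and $V=\bigoplus_i\cV_i|_{M\times\{s_0\}}$. By Propositions \ref{family} and \ref{basic}(2), for every $c\in H^2(M,\Q)$ the space $\Ch(M,V)$ contains
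$$
\sum_i(-1)^ip_*(ch(\cV_i)\,c)=\operatorname{rank}(V_0)\,c+(\text{a class of degree four}).
$$
The classes of degree zero and four are algebraic, so they also lie in $\Ch(M,V)$.
\end{proof}

Thus on a projective K3 surface $M$, the trivial projective bundle gives only algebraic classes, while another projective bundle with trivial gerbe gives every class. Tensoring the $\cV_i$ with $\cO_{\mathbb P^1}(1)$ produces modules on $M\times\mathbb P^1$ whose $ch_2$ is not a Hodge class. The flatness hypothesis in Proposition \ref{CW} therefore cannot be omitted.

\end{document}
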